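\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ex}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cp}{\mathrm{cap}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cl}{\mathcal C}
\newcommand{\ext}{\partial^{\mathrm{ext}}}

\begin{document}

\title{A short proof of analyticity for Gaussian free field percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Panagiotis and Severo that, for level-set percolation of the Gaussian free field on $\Z^d$, $d\geq3$, all cluster observables of subexponential growth are analytic away from the critical level $h_*$. The main step is again an exponential tail for the capacity of a finite cluster. We derive it from the sharpness of the phase transition by one Peierls argument, which uses boxes of a single size and covers both phases. Correlations are controlled by the Brascamp--Lieb inequality, and entropy by a deterministic lemma on the capacity of connected sets.
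\end{abstract}

\section{Introduction}\label{sec:intro}

\textbf{Motivation and main results.} Let $d\geq3$ and let $\varphi=(\varphi_x)_{x\in\Z^d}$ be the Gaussian free field (GFF), that is, the centered Gaussian field whose covariance is the Green function $g$ of simple random walk. For $h\in\R$ and a finite set $X\subset\Z^d$, write $\Cl_X(h)$ for the set of vertices joined to $X$ by a nearest-neighbour path in $\{\varphi\geq h\}$. When $X$ consists of the origin $o$ we write $\Cl_o(h)$. The percolation density and the critical level are
\[
\theta(h):=\Pr[|\Cl_o(h)|=\infty],\qquad h_*:=\sup\{h:\theta(h)>0\}.
\]

The level $h_*$ is finite by work of Bricmont, Lebowitz \& Maes \cite{BLM} and Rodriguez \& Sznitman \cite{RS}. Duminil-Copin, Goswami, Rodriguez \& Severo \cite{DGRS} showed that the transition is sharp: long connections are very unlikely above $h_*$, and large clusters exist and are locally unique below $h_*$. Sharpness leaves open whether $\theta$ has singularities other than $h_*$. For Bernoulli percolation, analyticity away from the critical point is due to Kesten \cite{Kes} in the subcritical phase and to Georgakopoulos \& Panagiotis \cite{GP} in the supercritical phase. For the GFF it is due to Panagiotis \& Severo \cite{PS}, and our purpose is to give a simpler proof of their theorem.

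Let $\mathcal X$ be the collection of finite subsets of $\Z^d$. For $S\in\mathcal X$, let $\overline S$ consist of $S$ and its neighbours, and let $\cp(S)$ be the capacity of $S$ (see Section~\ref{sec:potential}). An observable $F:\mathcal X\to\C$ has \emph{subexponential growth} if $|F(S)|\leq e^{o(\cp(\overline S))}$ as $\cp(\overline S)\to\infty$. Set
\[
\overline F^X(h):=\Ex\big[F(\Cl_X(h))\mathbf 1_{|\Cl_X(h)|<\infty}\big].
\]

\begin{theorem}[{\cite[Theorem 1.1]{PS}}]\label{thm:main}
Let $d\geq3$ and $X\in\mathcal X$. If $F$ has subexponential growth, then $\overline F^X$ is well defined and analytic on $\R\setminus\{h_*\}$.
\end{theorem}

The choices $F\equiv1$ and $F(S)=|S|$ give the analyticity of $\theta$ and of the truncated susceptibility. Nearly all the work, both here and in \cite{PS}, goes into the following estimate.

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{PS}}]\label{thm:tail}
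Let $d\geq3$, $X\in\mathcal X$ and $\varepsilon>0$. There are $a,M\in(0,\infty)$ such that, whenever $|h-h_*|\geq\varepsilon$ and $N\geq0$,
\[
\Pr\big[|\Cl_X(h)|<\infty,\ \cp(\overline{\Cl_X(h)})\geq N\big]\leq Me^{-aN}.
\]
\end{theorem}

Apart from textbook facts, the only result we use without proof is the sharpness theorem of \cite{DGRS}, stated below as Theorem~\ref{thm:sharp}. It is also the starting point of \cite{PS}. We need it only to make the probability of one local event smaller than a constant depending on $d$.

\medskip

\textbf{About the proof.} The passage from Theorem~\ref{thm:tail} to Theorem~\ref{thm:main}, by a complex Cameron--Martin shift, is taken from \cite{PS} and included for completeness. Our contribution is the proof of Theorem~\ref{thm:tail}.

As in the work of Kesten \& Zhang \cite{KZ} on Bernoulli percolation, a large finite cluster is enclosed by boxes in which an unlikely local event occurs. Two things obstruct a union bound: these bad boxes are strongly correlated, and the number of possible enclosures is far more than exponential in their capacity. In \cite{PS}, correlations are treated by splitting the field into local and harmonic parts and extending a large deviation bound of Sznitman \cite{Szn15}. This requires local uniqueness to be stable under all small harmonic perturbations. Entropy is treated by a multi-scale exploration with two classes of bad boxes, one of which must satisfy a stronger a priori estimate. We replace all of this by two statements.

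The first (Proposition~\ref{prop:decoupling}) says that if each box of a family indexed by $S\subset\Z^d$ is bad with probability at most $q$, then all of them are bad with probability at most $q^{c\,\cp(S)}$. The events need not be monotone and the level is not changed, so the field is never decomposed. The proof applies the Gaussian Brascamp--Lieb inequality \cite{BL,CDP} with exponents proportional to the equilibrium measure of $S$. Its hypothesis is checked with a bound on the maximal correlation of two boxes, which is essentially due to Popov \& R\'ath \cite{PR}. A related inequality for two events, in terms of maximal correlation, appears in the work of Muirhead \cite{Mui}.

The second (Proposition~\ref{prop:chain}) says that the boundary of a connected set of capacity $N$ has a subset of capacity of order $N$ that can be described with $O(N)$ bits. We find this subset by maximizing capacity minus a small multiple of description length. A maximizer must be easy to hit from every boundary point, since otherwise adding a small Cantor set would improve it. These Cantor sets are the embedded binary trees of Sznitman \cite{Szn12} and R\'ath \cite{Rat}. R\'ath already weighs their capacity against their number, and Goswami, Rodriguez \& Severo \cite{GRS} coarse grain a path so as to retain the capacity of a segment. In those constructions the guaranteed capacity depends on the diameter of the set, whereas we need a fixed fraction of its own capacity. See also Asselah \& Schapira \cite{AS} for the extraction of subsets whose capacity and cardinality are comparable.

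\medskip

\textbf{Organization of the paper.} Section~\ref{sec:potential} fixes notation and reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:tail}. Section~\ref{sec:tail} states the two propositions and deduces Theorem~\ref{thm:tail} from them. They are proved in Sections~\ref{sec:chain} and~\ref{sec:decoupling}.

\section{Potential theory and extension to complex levels}\label{sec:potential}

We write $\|\cdot\|$ for the sup-norm, in which all distances and diameters are measured, and $B(x,r):=\{y\in\Z^d:\|y-x\|\leq r\}$. Connectivity refers to the nearest-neighbour relation $\sim$. The letters $c,C$ denote positive constants that depend only on $d$ and may change from line to line. Numbered constants also depend only on $d$, and are fixed.

The facts recalled here can be found in \cite[Chapters 4 and 6]{LL}. Let $(X_n)$ be simple random walk, started from $x$ under $P_x$. Its Green function $g(x,y):=\frac1{2d}\sum_{n\geq0}P_x[X_n=y]$ satisfies
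\begin{equation}\label{eq:green}
c(1+\|x-y\|)^{2-d}\leq g(x,y)\leq C(1+\|x-y\|)^{2-d}.
\end{equation}
For finitely supported $\mu:\Z^d\to\R$, put $G\mu(x):=\sum_yg(x,y)\mu(y)$ and $\langle\mu,f\rangle:=\sum_x\mu(x)f(x)$. Thus $\langle\mu,G\nu\rangle$ is the covariance of $\langle\mu,\varphi\rangle$ and $\langle\nu,\varphi\rangle$. With $\Delta f(x):=\sum_{y\sim x}(f(y)-f(x))$, we have $-\Delta G\mu=\mu=G(-\Delta\mu)$.

The equilibrium measure, capacity and potential of $K\in\mathcal X$ are
\[
e_K(x):=2d\,P_x[X_n\notin K\ \forall n\geq1]\mathbf 1_{x\in K},\qquad \cp(K):=\langle e_K,1\rangle,\qquad f_K:=Ge_K.
\]
Capacity is monotone and subadditive. The number $f_K(x)$ is the probability that the walk from $x$ visits $K$, so $0\leq f_K\leq1$ and $f_K=1$ on $K$. Hence, for finitely supported $\mu\geq0$,
\begin{equation}\label{eq:sweep}
\langle e_K,G\mu\rangle=\langle\mu,f_K\rangle\leq\langle\mu,1\rangle,\quad\text{with equality if $\mu$ is supported in $K$.}
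\end{equation}
Taking $\mu=\mathbf 1_K$, for which $G\mu\leq C|K|^{2/d}$ by \eqref{eq:green}, we get
\begin{equation}\label{eq:volume}
\cp(K)\geq c|K|^{1-2/d}.
\end{equation}
Finally, expanding $\langle\nu,G\nu\rangle\geq0$ for $\nu=e_S+e_T-e_{S\cup T}$ and using \eqref{eq:sweep} gives
\begin{equation}\label{eq:union}
\cp(S\cup T)\geq\cp(S)+\cp(T)-2\langle e_T,f_S\rangle\qquad\text{for }S,T\in\mathcal X.
\end{equation}

The rest of this section follows \cite[Section 2]{PS}.

\begin{lemma}\label{lem:entire}
For $X,S\in\mathcal X$, the function $p_S(h):=\Pr[\Cl_X(h)=S]$ has an entire extension, and
\[
|p_S(h+it)|\leq e^{t^2\cp(\overline S\cup X)/2}\,p_S(h)\qquad\text{for all }h,t\in\R.
\]
\end{lemma}

\begin{proof}
Let $K=\overline S\cup X$. Whether $\Cl_X(h)=S$ is determined by the set $\{\varphi\geq h\}\cap K$. The Gaussian variable $Y=\langle e_K,\varphi\rangle$ has variance $\cp(K)$, and covariance $1$ with each $\varphi_x$, $x\in K$. For real $z$, tilting $\Pr$ by $e^{-zY}$ therefore shifts $\varphi|_K$ by $-z$, which gives
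\[
p_S(h+z)=\Ex\big[e^{-zY-z^2\cp(K)/2}\,\mathbf 1_{\Cl_X(h)=S}\big].
\]
The right-hand side is entire in $z$, because $Y$ has all exponential moments. So $p_S$ has an entire extension, and by uniqueness the identity holds for all $h\in\R$ and $z\in\C$. Take $z=it$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:tail}]
Fix $\varepsilon>0$ and take $a,M$ from Theorem~\ref{thm:tail}. For integers $N\geq0$, let $\mathcal A_N$ be the family of sets $S\in\mathcal X$ such that every component of $S$ meets $X$ and $N\leq\cp(\overline S)<N+1$. This family is finite by \eqref{eq:volume}. If $|h-h_*|>\varepsilon$ and $t^2<a$, then Lemma~\ref{lem:entire} gives
\[
\sum_{S\in\mathcal A_N}|F(S)p_S(h+it)|\leq e^{o(N)}\,e^{a(N+1+\cp(X))/2}\,Me^{-aN},
\]
which is summable in $N$ and independent of $h$ and $t$. So $\sum_N\sum_{S\in\mathcal A_N}F(S)p_S$ converges absolutely and uniformly on this open subset of $\C$. Its sum is holomorphic there and equals $\overline F^X$ at real points. Since $\varepsilon$ is arbitrary, the theorem follows.
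\end{proof}

\section{Exponential tail of the capacity}\label{sec:tail}

\subsection{Decoupling and coarse graining}

Our probabilistic tool is the following inequality. Note that its constant does not depend on $L$.

\begin{proposition}[Decoupling]\label{prop:decoupling}
There is $c_0>0$ with the following property. Let $L\geq1$ be an integer, $S\in\mathcal X$ and $q\in(0,1)$. For $x\in S$, let $E_x$ be an event that depends only on $\varphi|_{B(Lx,4L)}$ and has probability at most $q$. Then
\[
\Pr\Big[\bigcap_{x\in S}E_x\Big]\leq q^{c_0\cp(S)}.
\]
\end{proposition}

We next describe the sets $S$ to which it will be applied. A \emph{chain} from $x_0$ is any finite sequence $\gamma=(x_0,\dots,x_m)$ in $\Z^d$, with $m\geq0$. Long jumps and repetitions are allowed. In expressions such as $\cp(\gamma)$ we identify a chain with its set of points. The \emph{cost} of $\gamma$ is
\[
\ell(\gamma):=\sum_{i=1}^m\log(2+\|x_i-x_{i-1}\|).
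\]
Fix $b=b(d)$ so large that $\sum_{z\in\Z^d}(2+\|z\|)^{-b}\leq\frac12$. Summing over the successive jumps gives
\begin{equation}\label{eq:entropy}
\sum_{\gamma\text{ from }o}e^{-b\ell(\gamma)}\leq\sum_{m\geq0}2^{-m}=2.
\end{equation}
For $A\in\mathcal X$, let $\ext A$ be the set of vertices of $A$ that have a neighbour in the infinite component of $\Z^d\setminus A$. The measure $e_A$ is supported in $\ext A$.

\begin{proposition}[Coarse graining]\label{prop:chain}
There is $c_1>0$ such that, for every finite connected set $A\ni o$, some chain $\gamma$ from $o$ satisfies
\[
\gamma\subset\ext A\cup\{o\}\qquad\text{and}\qquad\cp(\gamma)\geq c_1\big(\cp(A)+\ell(\gamma)\big).
\]
\end{proposition}

\subsection{Bad boxes}

We use sharpness in the following form. It is \cite[Theorem 1.1]{DGRS}, with the meaning of the equality $\bar h=h_*=h_{**}$ spelled out as in Section 1.2 of that paper. (The field there is a constant multiple of ours, which does not affect the statement.)

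\begin{theorem}[\cite{DGRS}]\label{thm:sharp}
For every $\varepsilon>0$ there are $\kappa,\rho>0$ such that the following hold for all integers $R\geq1$.
\begin{enumerate}
\item[(i)] If $h\geq h_*+\varepsilon$, then $\Cl_o(h)$ contains a vertex of norm $R$ with probability at most $e^{-\kappa R^\rho}$.
\item[(ii)] If $h\leq h_*-\varepsilon$, then each of the following events has probability at least $1-e^{-\kappa R^\rho}$:
\begin{itemize}
\item $\mathrm{Exist}(x,R)$: some component of $\{\varphi\geq h\}\cap B(x,R)$ has diameter at least $R/5$;
\item $\mathrm{Unique}(x,R)$: all components of $\{\varphi\geq h\}\cap B(x,R)$ of diameter at least $R/10$ lie in one component of $\{\varphi\geq h\}\cap B(x,2R)$.
\end{itemize}
\end{enumerate}
\end{theorem}

One notion of badness serves both phases. Given $h\in\R$ and an integer $L\geq2$, write $B_x:=B(Lx,L)$. Call $x\in\Z^d$ \emph{bad} if some component $\mathcal K$ of $\{\varphi\geq h\}\cap B(Lx,4L)$
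\[
\text{meets $B_x$, is not contained in $B(Lx,2L)$, and misses $B_y$ for some $y\sim x$.}
\]

\begin{lemma}\label{lem:bad}
For every $\varepsilon>0$, we have $\Pr[x\text{ is bad}]\to0$ as $L\to\infty$, uniformly in $x\in\Z^d$ and $|h-h_*|\geq\varepsilon$.
\end{lemma}

\begin{proof}
If $x$ is bad, then $\mathcal K$ contains a path $\pi$ inside $B(Lx,2L)$ that starts in $B_x$ and reaches distance $L$ from its starting point. For $h\geq h_*+\varepsilon$, this has probability at most $(2L+1)^de^{-\kappa L^\rho}$.

Let $h\leq h_*-\varepsilon$. Suppose that $\mathrm{Unique}(Lx,2L)$ occurs, and that $\mathrm{Exist}(Ly,L)$ occurs for every $y\sim x$. Each such box $B_y$ lies in $B(Lx,2L)$ and contains a connected subset of $\{\varphi\geq h\}$ of diameter at least $2L/10$. Any path $\pi$ as above is joined to all these subsets in $\{\varphi\geq h\}\cap B(Lx,4L)$, so $x$ is not bad. Hence $x$ is bad with probability at most $(2d+1)e^{-\kappa L^\rho}$.
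\end{proof}

\begin{lemma}\label{lem:boundary}
Suppose that $\Cl=\Cl_o(h)$ is finite and $\diam(\Cl)>4L$. Then $A:=\{x:B_x\cap\Cl\neq\emptyset\}$ is finite, connected and contains $o$. Moreover, every $x\in\ext A$ is bad, and
\[
\cp(A)\geq c_2L^{2-d}\cp(\overline\Cl).
\]
\end{lemma}

\begin{proof}
The set $A$ is the union over $u\in\Cl$ of the sets $A_u=\{x:u\in B_x\}$, each of which is a product of finite intervals. Clearly $o\in A$. For every $u$ there is $x$ with $\|u-Lx\|\leq L/2$, and then $B_x$ contains $u$ and all its neighbours. Thus $A_u\cap A_v\neq\emptyset$ when $u\sim v$, so $A$ is connected. The same observation shows that $\overline\Cl\subset\bigcup_{z\in A}B_z$.

Let $x\in\ext A$, and let $\mathcal K\subset\Cl$ be the component of $\{\varphi\geq h\}\cap B(Lx,4L)$ containing some point of $\Cl\cap B_x$. Since $\diam(\Cl)>4L$, a path in $\Cl$ from this point leaves $B(Lx,2L)$, and hence so does $\mathcal K$. Also, $x$ has a neighbour $y\notin A$, and $\mathcal K$ misses $B_y$. So $x$ is bad.

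Finally, let $\mu=\sum_xe_A(x)\mathbf 1_{\{Lx\}}$. If $z\in A$ and $u\in B_z$, then $1+\|u-Lx\|\leq2L(1+\|z-x\|)$ for all $x$, so \eqref{eq:green} gives $G\mu(u)\geq c_2L^{2-d}f_A(z)=c_2L^{2-d}$. Now apply \eqref{eq:sweep} with $K=\overline\Cl$.
\end{proof}

\subsection{The Peierls argument}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
By subadditivity, if $\cp(\overline{\Cl_X(h)})\geq N>0$ then $\cp(\overline{\Cl_{\{x\}}(h)})\geq N/|X|$ for some $x\in X$. By translation invariance we may therefore take $X=\{o\}$.

Define $q=q(d)$ by $q^{c_0c_1}=e^{-b}$. By Lemma~\ref{lem:bad}, we can fix $L=L(\varepsilon,d)$ such that every vertex is bad with probability at most $q$ whenever $|h-h_*|\geq\varepsilon$. It suffices to consider $N>\cp(B(o,5L))$, since smaller $N$ are covered by the choice of $M$. Put $s=c_2L^{2-d}N$.

Suppose that $\Cl_o(h)$ is finite and $\cp(\overline{\Cl_o(h)})\geq N$. Then $\diam(\Cl_o(h))>4L$. By Lemma~\ref{lem:boundary} and Proposition~\ref{prop:chain}, there is a chain $\gamma$ from $o$ such that $\cp(\gamma)\geq c_1(s+\ell(\gamma))$ and all points of $\gamma\setminus\{o\}$ are bad. For each fixed chain satisfying this inequality, Proposition~\ref{prop:decoupling} and subadditivity give
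\[
\Pr[\text{all points of $\gamma\setminus\{o\}$ are bad}]\leq q^{c_0(\cp(\gamma)-\cp(\{o\}))}\leq Ce^{-bs}e^{-b\ell(\gamma)}.
\]
By \eqref{eq:entropy}, the sum over all such chains is at most $2Ce^{-bs}$. This proves the theorem, with $a=bc_2L^{2-d}$ when $X=\{o\}$.
\end{proof}

\section{Coarse graining construction}\label{sec:chain}

This section proves Proposition~\ref{prop:chain} and does not involve the field. Fix a finite connected set $A\ni o$ and write $\Gamma=\ext A$. We first find, near any point of $\Gamma$ and at any scale, a Cantor set whose capacity pays for its cost.

\begin{lemma}\label{lem:cantor}
Let $y\in\Gamma$, and let $n\geq0$ be an integer with $4^n\leq\diam(A)$. There is a chain $\sigma\subset\Gamma\cap B(y,4^n/3)$ with $\ell(\sigma)\leq C2^n$ and $\cp(\sigma)\geq c2^n$.
\end{lemma}

\begin{proof}
We claim that for $z\in\Gamma$ and every integer $1\leq r\leq\diam(A)/2$, the sphere $\{w:\|w-z\|=r\}$ meets $\Gamma$. The sphere meets $A$, because $A$ is connected and contains both $z$ and a point at distance at least $r$ from $z$. It meets the infinite component $U$ of $\Z^d\setminus A$, because $U$ contains a neighbour of $z$. Being connected, the sphere contains a path from $U$ to $A$. The first vertex of this path in $A$ belongs to $\Gamma$, which proves the claim.

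For $z\in\Gamma$, define chains $\sigma_k(z)\subset\Gamma$ recursively, starting with $\sigma_0(z)=(z)$. For $0\leq k<n$, choose $z'\in\Gamma$ with $\|z'-z\|=4^k$, and let $\sigma_{k+1}(z)$ be $\sigma_k(z)$ followed by $\sigma_k(z')$. By induction, $\sigma_k(z)\subset B(z,4^k/3)$. So any two points in different halves of $\sigma_{k+1}(z)$ are at distance between $4^k/3$ and $2\cdot4^k$.

It follows that $\sigma=\sigma_n(y)$ consists of $2^n$ distinct points, and that
\[
\ell(\sigma)\leq\sum_{k=0}^{n-1}2^{n-1-k}\log(2+2\cdot4^k)\leq C2^n.
\]
Since $d\geq3$, it also follows that for every $v\in\sigma$,
\[
G\mathbf 1_\sigma(v)\leq g(o,o)+C\sum_{k=0}^{n-1}2^k4^{-k(d-2)}\leq C.
\]
By \eqref{eq:sweep}, $2^n=\langle e_\sigma,G\mathbf 1_\sigma\rangle\leq C\cp(\sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Let $\eta=\eta(d)>0$ be a constant to be chosen below. Among the chains from $o$ contained in $\Gamma\cup\{o\}$, let $\gamma=(x_0,\dots,x_m)$ maximize
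\[
\cp(\gamma)-\eta\,\ell(\gamma).
\]
A maximizer exists, because $\cp(\gamma)\leq\cp(A)$ and only finitely many chains from $o$ have cost below any given bound. Comparison with the chain $(o)$ gives
\begin{equation}\label{eq:cheap}
\cp(\gamma)\geq\eta\,\ell(\gamma).
\end{equation}

We now show that $f_\gamma\geq c$ on $\Gamma$. Since $f_\gamma=1$ on $\gamma$, consider $y\in\Gamma\setminus\gamma$. Let $x_i$ be a point of $\gamma$ nearest to $y$, and put $r=\|y-x_i\|$, so that $1\leq r\leq\|y\|\leq\diam(A)$. Choose $n$ with $4^n\leq r<4^{n+1}$, let $\sigma\subset B(y,r/3)$ be given by Lemma~\ref{lem:cantor}, and insert it as a detour:
\[
\gamma'=(x_0,\dots,x_i,\sigma,x_i,\dots,x_m).
\]
The jumps into and out of $\sigma$ have length at most $4r/3\leq4^{n+2}$. Hence
\begin{equation}\label{eq:extra-cost}
\ell(\gamma')-\ell(\gamma)\leq C2^n+2\log(2+4^{n+2})\leq C_1\cp(\sigma).
\end{equation}
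For $v\in\sigma$ and $w\in\gamma$ we have $\|v-w\|\geq\|y-w\|-r/3\geq\frac23\|y-w\|$, and so $g(v,w)\leq C_2g(y,w)$ by \eqref{eq:green}. Summing against $e_\gamma(w)$ shows that $f_\gamma\leq C_2f_\gamma(y)$ on $\sigma$. By \eqref{eq:union},
\begin{equation}\label{eq:extra-cap}
\cp(\gamma')-\cp(\gamma)\geq\big(1-2C_2f_\gamma(y)\big)\cp(\sigma).
\end{equation}
The constants $C_1,C_2$ do not depend on $\eta$, and we set $\eta=1/(2C_1)$. By \eqref{eq:extra-cost}, \eqref{eq:extra-cap} and the maximality of $\gamma$, we must have $1-2C_2f_\gamma(y)\leq\frac12$. That is, $f_\gamma(y)\geq1/(4C_2)$, as required.

Since $\gamma\subset A$ and $e_A$ is supported in $\Gamma$, \eqref{eq:sweep} now gives
\[
\cp(\gamma)=\langle e_A,f_\gamma\rangle\geq c\,\cp(A).
\]
Averaging this with \eqref{eq:cheap} completes the proof.
\end{proof}

\section{Decoupling of local events}\label{sec:decoupling}

It remains to prove Proposition~\ref{prop:decoupling}. We combine two known facts, and include short proofs of both. The first is a form of the Brascamp--Lieb inequality \cite{BL}; see \cite{CDP} for its formulation for correlated Gaussian vectors. The proof is the martingale version of the heat flow argument of \cite{CLL,BCCT}, in the manner of Neveu \cite{Nev}. Here $|\cdot|$ is the Euclidean norm.

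\begin{lemma}\label{lem:BL}
Let $H_1,\dots,H_n$ be subspaces of $\R^m$, and let $a_1,\dots,a_n\geq0$ satisfy
\begin{equation}\label{eq:BL}
\Big|\sum_ia_iv_i\Big|^2\leq\sum_ia_i|v_i|^2\qquad\text{for all }v_1\in H_1,\dots,v_n\in H_n.
\end{equation}
Let $Z$ be a standard Gaussian vector in $\R^m$, and let $E_i$ be an event depending only on the orthogonal projection of $Z$ onto $H_i$. Then $\Pr[\bigcap_iE_i]\leq\prod_i\Pr[E_i]^{a_i}$, where $0^0=1$.
\end{lemma}

\begin{proof}
Take $Z=W_1$ for a standard Brownian motion $W$ in $\R^m$, and let $\delta>0$. For $t<1$, the martingale $M^i_t=\delta+\Pr[E_i\mid W_s,\,s\leq t]$ equals $u_i(t,W_t)$, where $u_i$ is smooth, positive and invariant under translations by $H_i^\perp$. Thus $dM^i_t=M^i_t\,v_i(t)\cdot dW_t$ with $v_i(t)=\nabla\log u_i(t,W_t)\in H_i$. By It\^o's formula, $Q_t=\prod_i(M^i_t)^{a_i}$ satisfies
\[
\frac{dQ_t}{Q_t}=\sum_ia_iv_i(t)\cdot dW_t+\frac12\Big(\Big|\sum_ia_iv_i(t)\Big|^2-\sum_ia_i|v_i(t)|^2\Big)dt.
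\]
The drift is nonpositive by \eqref{eq:BL}, and $Q$ is bounded, so $\Ex[Q_t]\leq Q_0$. As $t\uparrow1$, $Q_t$ converges almost surely to $\prod_i(\delta+\mathbf 1_{E_i})^{a_i}\geq\mathbf 1_{\bigcap_iE_i}$. Hence $\Pr[\bigcap_iE_i]\leq\prod_i(\delta+\Pr[E_i])^{a_i}$. Let $\delta\downarrow0$.
\end{proof}

The second fact bounds the correlation between linear functions of the field in two boxes; compare \cite[Proposition 1.1]{PR}. Write $[\nu]:=\langle\nu,G\nu\rangle^{1/2}$ for the standard deviation of $\langle\nu,\varphi\rangle$.

\begin{lemma}\label{lem:corr}
Let $L\geq1$ be an integer and $x,y\in\Z^d$. If $\nu,\nu':\Z^d\to\R$ are supported in $B(Lx,4L)$ and $B(Ly,4L)$ respectively, then
\[
|\langle\nu,G\nu'\rangle|\leq C_3\,g(x,y)\,[\nu]\,[\nu'].
\]
\end{lemma}

\begin{proof}
We first show that if $f:\Z^d\to\R$ satisfies $\Delta f=0$ on $B(Lx,5L)$, then
\begin{equation}\label{eq:harmonic}
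|\langle\nu,f\rangle|\leq CL^{(d-2)/2}\,[\nu]\max_{B(Lx,5L)}|f|.
\end{equation}
Let $\zeta(u)=\min\{1,(5-\|u-Lx\|/L)_+\}$ and $\mu=-\Delta(\zeta f)$. Then $G\mu=\zeta f$ agrees with $f$ on the support of $\nu$, so $|\langle\nu,f\rangle|\leq[\nu][\mu]$ by the Cauchy--Schwarz inequality. Summation by parts gives
\[
[\mu]^2=\sum_{\{u,v\}}\big(\zeta(u)f(u)-\zeta(v)f(v)\big)^2
=\langle\zeta^2f,-\Delta f\rangle+\sum_{\{u,v\}}f(u)f(v)\big(\zeta(u)-\zeta(v)\big)^2,
\]
where the sums run over edges. The first term on the right vanishes. Only the at most $CL^d$ edges inside $B(Lx,5L)$ contribute to the second, and $|\zeta(u)-\zeta(v)|\leq1/L$ on each of them. This proves \eqref{eq:harmonic}.

If $\|x-y\|\leq20$, the lemma follows from the Cauchy--Schwarz inequality and \eqref{eq:green}. Otherwise, $B(Lx,5L)$ and $B(Ly,5L)$ are at distance at least $L\|x-y\|/2$. So $g(u,v)\leq CL^{2-d}g(x,y)$ for $u$ in the first box and $v$ in the second. Applying \eqref{eq:harmonic} in the second box, to $\nu'$ and $f=g(u,\cdot)$, we get
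\[
|G\nu'(u)|\leq CL^{(2-d)/2}g(x,y)[\nu']\qquad\text{for all }u\in B(Lx,5L).
\]
Now apply \eqref{eq:harmonic} in the first box, to $\nu$ and $f=G\nu'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decoupling}]
For $x\in S$, set $a_x=e_S(x)/C_3$, and let $Y_x$ be any linear combination of the variables $\varphi_u$, $u\in B(Lx,4L)$. By Lemma~\ref{lem:corr},
\begin{equation}\label{eq:variance}
\Var\Big(\sum_{x\in S}a_xY_x\Big)\leq C_3\sum_{x,y\in S}a_xa_y\,g(x,y)\,\frac{\Var(Y_x)+\Var(Y_y)}2=\sum_{x\in S}a_x\Var(Y_x),
\end{equation}
where the equality holds because $C_3\sum_yg(x,y)a_y=f_S(x)=1$ for $x\in S$.

On the finite union of these boxes, realize the field as $\varphi_u=w_u\cdot Z$, where the $w_u\in\R^m$ are deterministic and $Z$ is a standard Gaussian vector. Let $H_x$ be the span of $\{w_u:u\in B(Lx,4L)\}$. Then $E_x$ depends only on the projection of $Z$ onto $H_x$. For $v_x\in H_x$, inequality \eqref{eq:variance} with $Y_x=v_x\cdot Z$ is exactly \eqref{eq:BL}. Lemma~\ref{lem:BL} therefore gives
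\[
\Pr\Big[\bigcap_{x\in S}E_x\Big]\leq\prod_{x\in S}q^{a_x}=q^{\cp(S)/C_3}.\qedhere
\]
\end{proof}

\end{document}
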